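\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Obar}{\overline{\mathcal{O}}}
\newcommand{\Ow}{\mathcal{O}^{\circlearrowleft}}
\newcommand{\Bw}{\mathsf{B}^{\circlearrowleft}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sfo}{\mathsf{o}}
\newcommand{\sfw}{\mathsf{w}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SDer}{SDer}
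\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Stable homology by a change of variables]{Stable homology of Lie algebras of derivations\\ by a linear change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dotsenko's theorem expressing the stable homology of derivations of free algebras over an augmented operad, with bivariant coefficients, through the wheeled bar construction. A linear change of variables brings every Chevalley--Eilenberg chain to a form in which no variable is repeated, and a monomial of that form is a graph. The argument needs only linear algebra, and makes no appeal to the fundamental theorems of invariant theory. The companion theorem on divergence-free derivations follows from the same computation and Shapiro's lemma. We also improve the stable range of the first theorem by one, which is best possible.
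\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrices, vector fields, and free algebras}
The purpose of this paper is to give a short proof of a theorem of Dotsenko \cite{Dot} that unifies two classical computations of Lie algebra homology. One of them, due to Loday and Quillen \cite{LQ} and Tsygan \cite{Ts}, describes the homology of large matrices over a unital algebra through cyclic homology; it was extended to non-unital algebras by Feigin and Tsygan \cite{FT} and Hanlon \cite{Ha}. The other is the stability theorem of Fuchs \cite{Fu} for vector fields in many variables. Matrices and vector fields are both derivations of a free algebra $\calO(V)$ over an operad $\calO$. For a general operad, the answer involves the wheeled operads of Markl, Merkulov and Shadrin \cite{MMS}, a connection anticipated by Kapranov \cite{Ka}.

\subsection{Homology of Lie algebras of derivations}
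Let $\calO$ be an augmented operad over a field $\kk$ of characteristic zero, and let $\Der^+(\calO(V))$ be the kernel of the induced map $\Der(\calO(V))\to\gl(V)$. We write $\Bw$ for the wheeled bar construction and $\calP^c$ for the coPROP completion, and regard $\calO$ as a wheeled operad with zero trace. The first result that we reprove is \cite[Th.~4.2]{Dot}; we state it with the stable range obtained in the original proof.

\begin{itheorem}[{Th.~\ref{th:main1}}]
For $\dim(V)>d+p$, there is an isomorphism
\[
H_d(\Der^+(\calO(V)),\Hom(V^{\otimes p},V^{\otimes q}))^{\gl(V)}\cong\calP^c(H_\bullet(\Bw(\calO)))(p,q)_d
\]
of $S_p\times S_q$-modules, natural in the augmented operad $\calO$.
\end{itheorem}

The proof in \cite{Dot} uses the two fundamental theorems of invariant theory to describe invariant chains by graphs, and then identifies the differential in that description. More recently, Powell \cite{Po2} obtained a counterpart of the result, with additional functoriality, using Koszul complexes over walled Brauer categories and the stabilization theory of Sam and Snowden.

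Our starting point is that a decomposable chain of degree $d$ contains exactly $d+p$ covectors: one in each derivation, and $p$ in the coefficient. In the coinvariants, one linear substitution turns them into distinct coordinate functions, after which each of the corresponding variables has to occur exactly once. What remains is a graph whose edges are the variables. The bracket of two derivations in such a chain substitutes one of them into the other, so it contracts an edge, and the signs agree term by term. Apart from the K\"unneth formula, this proof quotes nothing. It also leads quickly to the optimal range $\dim(V)\ge d+p$, see Proposition~\ref{prop:range}.

The individual ingredients have classical sources. The substitution lemma (Lemma~\ref{lm:key}) is a form of polarization, or of Schur's passage to the multilinear weight space \cite[Ch.~6]{Gr}. It amounts to the stable case of the fundamental theorems, and we prove it directly by Gaussian elimination. Giving each edge its own variable generalizes the use of elementary matrices in the Loday--Quillen--Tsygan theorem \cite[Ch.~9--10]{Lo}. The inverse map, a sum over all contractions, has symplectic analogues in the work of Conant and Vogtmann \cite{CV} on Kontsevich's theorem and in that of Conant, Kassabov and Vogtmann \cite{CKV}.

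\subsection{Homology of Lie algebras of divergence-free derivations}
Let $\SDer^+(\calO(V))$ consist of those elements of $\Der^+(\calO(V))$ whose divergence, in the sense of Powell \cite{Po1}, vanishes, and let $\Ow$ be the wheeled completion of $\calO$. The second result that we reprove is \cite[Th.~4.16]{Dot}.

\begin{itheorem}[{Th.~\ref{th:main2}}]
For $\dim(V)>d+p$, there is an isomorphism
\[
H_d(\SDer^+(\calO(V)),\Hom(V^{\otimes p},V^{\otimes q}))^{\gl(V)}\cong\calP^c(H_\bullet(\Bw(\Ow)))(p,q)_d
\]
of $S_p\times S_q$-modules, natural in the augmented operad $\calO$.
\end{itheorem}

In \cite{Dot}, this is proved with an auxiliary dg Lie algebra and the spectral sequence of a double complex. We read the chain complex of that dg Lie algebra as the complex of $\Der^+(\calO(V))$ with coefficients in an ordinary module. In the relevant weights, this module is induced from the trivial module of $\SDer^+(\calO(V))$, so Shapiro's lemma applies.

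\subsection*{Structure of the paper}
Section~\ref{sec:recoll} fixes notation, and Section~\ref{sec:wheeled} recalls the divergence and the wheeled bar construction. Both theorems are proved in Section~\ref{sec:stable}. In Section~\ref{sec:discussion}, we discuss the stable range and the hypotheses on the operad.

\section{Recollections}\label{sec:recoll}

We refer to \cite{LV} for background on operads. Complexes are graded homologically, their differentials are denoted by $\delta$, and $s$ is a symbol of degree one. Throughout, $V$ has a basis $x_1,\ldots,x_n$, whose elements we call \emph{variables}. The dual basis is $\xi_1,\ldots,\xi_n$, and $E_{ij}\in\gl(V)$ are the matrix units.

\subsection{Species and operads}
A \emph{species} $\calF$ assigns a vector space $\calF(J)$ to each finite set $J$, and, functorially, a map $\sigma_*\colon\calF(J)\to\calF(I)$ to each bijection $\sigma\colon J\to I$. Its Schur functor
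\[
\calF(V)=\bigoplus_{k\ge0}\calF(\{1,\ldots,k\})\otimes_{\kk S_k}V^{\otimes k}
\]
is spanned by the values $f(v_J)$ of elements $f\in\calF(J)$ on families of vectors $v_J=(v_j)_{j\in J}$. It is multigraded by the degrees in the variables. The Cauchy product
\[
(\calF\otimes\calF')(I)=\bigoplus_{I=J\sqcup J'}\calF(J)\otimes\calF'(J')
\]
satisfies $(\calF\otimes\calF')(V)=\calF(V)\otimes\calF'(V)$, compatibly with permutations of factors. Tensor powers and symmetric algebras $S(\calF)$ of species refer to this product. We write $\calX$ for the species equal to $\kk$ on one-element sets and to zero on all others, so that $\calX(V)=V$.

As in \cite{Dot}, operads are reduced, meaning that $\calO(\varnothing)=0$, and augmented, so that $\calO=\calX\oplus\Obar$ with $\Obar$ an ideal. The substitution of $b$ into the input $e$ of $a$ is denoted by $a\circ_e b$.

\subsection{Derivations and Lie algebra homology}
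A derivation of $\calO(V)$ is determined by its values on the variables, and these are arbitrary. Hence
\[
\Der^+(\calO(V))=V^*\otimes\Obar(V)
\]
as a $\gl(V)$-module. We write $f\partial_i$ for the derivation $\xi_i\otimes f$. It acts on a monomial by replacing one occurrence of $x_i$ by $f$ in all possible ways, and
\begin{equation}\label{eq:bracket}
[f'\partial_j,f\partial_i]=(f'\partial_j)(f)\,\partial_i-(f\partial_i)(f')\,\partial_j.
\end{equation}
The Lie algebra $\Der^+(\calO(V))$ acts trivially on $\Hom(V^{\otimes p},V^{\otimes q})$.

For a Lie algebra $\g$ and a left $\g$-module $N$, the Chevalley--Eilenberg complex is $C_\bullet(\g,N)=S(s\g)\otimes N$. Its differential is the sum of the operations
\begin{equation}\label{eq:CE}
sD\,sD'\mapsto s[D',D],\qquad sD\otimes y\mapsto-D\cdot y
\end{equation}
over all unordered pairs of factors and all single factors, respectively. The factors involved are first moved to the front, with the Koszul sign.

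\subsection{Invariants and coinvariants}
For a $\gl(V)$-module $T$, we set $T_{\gl(V)}=T/\gl(V)T$. We include a proof of the following standard fact.

\begin{lemma}\label{lm:coinv}
Let $C$ be a complex of $\gl(V)$-modules, each of which is a direct summand of a direct sum of modules $(V^*)^{\otimes a}\otimes V^{\otimes b}$. Then the natural map $H_\bullet(C)^{\gl(V)}\to H_\bullet(C_{\gl(V)})$ is an isomorphism.
\end{lemma}

\begin{proof}
First let $\kk=\mathbb{Q}$ and $T=(V^*)^{\otimes a}\otimes V^{\otimes b}$. If the monomial basis of $T$ is declared orthonormal, $E_{ij}$ is adjoint to $E_{ji}$. So the symmetric operator $\Delta=\sum_{i,j}E_{ij}E_{ji}$ has kernel $T^{\gl(V)}$, and the orthogonal complement of this kernel is $\gl(V)T$. Thus $T=T^{\gl(V)}\oplus\gl(V)T$, with $\Delta$ invertible on the second summand. This property survives extension of scalars, direct sums, and passage to direct summands, so it holds for $C$. Then $\Delta$ is invertible on $H_\bullet(\gl(V)C)$, which therefore has no invariants, and $H_\bullet(C)^{\gl(V)}=H_\bullet(C^{\gl(V)})\cong H_\bullet(C_{\gl(V)})$.
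\end{proof}

\section{Divergence and the wheeled bar construction}\label{sec:wheeled}

The notions of this section come from \cite{Po1} and \cite{MMS}; we use them in the form given in \cite[Sec.~3]{Dot}. Divergence is needed for the second theorem only.

\subsection{Divergence}
Let $\partial(\Obar)(I)=\Obar(I\sqcup\{\star\})$. Substitution into the input $\star$ is an associative product on this species, and substitution into the other inputs makes it a right $\calO$-module. The module structure descends to the commutator quotient, and we denote the projection onto that quotient by
\[
\tr\colon\partial(\Obar)\to\calM:=\partial(\Obar)/[\partial(\Obar),\partial(\Obar)].
\]
Derivations of $\calO(V)$ act on $\partial(\Obar)(V)$ and $\calM(V)$ by substitution. For $f\in\Obar(V)$, let $\partial f/\partial x_i\in\partial(\Obar)(V)$ be the result of replacing one occurrence of $x_i$ by $\star$ in all possible ways. The \emph{divergence} is the map
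\[
\Div\colon\Der^+(\calO(V))\to\calM(V),\qquad f\partial_i\mapsto\tr(\partial f/\partial x_i).
\]
It contracts a covector with a vector, so it is $\gl(V)$-equivariant. Its kernel is $\SDer^+(\calO(V))$.

\begin{proposition}[{\cite{Po1}, \cite[Prop.~3.4]{Dot}}]\label{prop:cocycle}
We have
\[
\Div([D,D'])=D(\Div(D'))-D'(\Div(D)).
\]
\end{proposition}

\begin{proof}
Let $D=\sum f_j\partial_j$ and $D'=\sum f'_i\partial_i$. An occurrence of $x_i$ in $D(f'_i)$ lies either outside or inside the substituted element $f_j$, whence
\[
\sum_i\frac{\partial D(f'_i)}{\partial x_i}=D\Big(\sum_i\frac{\partial f'_i}{\partial x_i}\Big)+\sum_{i,j}\frac{\partial f'_i}{\partial x_j}\,\frac{\partial f_j}{\partial x_i}.
\]
The trace of the last sum is symmetric in $D$ and $D'$, so it cancels in $\Div([D,D'])$.
\end{proof}

\subsection{Wheeled bar construction and coPROP completion}
A \emph{wheeled operad} $\calU$ consists of an operad $\calU_\sfo$, a right $\calU_\sfo$-module $\calU_\sfw$, and a module map $\partial(\calU_\sfo)\to\calU_\sfw$ vanishing on commutators. Its bar construction depends only on the augmentation ideal $\overline{\calU}_\sfo\oplus\overline{\calU}_\sfw$. We need two cases. For $\calO$ with zero trace, that ideal is $\Obar\oplus0$. For the wheeled completion $\Ow$, it is $\Obar\oplus\calM$, with the map $\tr$ above.

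Consider directed graphs in which a vertex has either one outgoing edge (a \emph{corolla}) or none (a \emph{cul-de-sac}). Edges may also start at \emph{leaves} and end at \emph{roots}, each of which meets exactly one edge. A connected graph of this kind is a rooted tree, a tree directed towards a cul-de-sac, or a \emph{wheel}, that is, an oriented cycle with trees attached. A single edge from a leaf to a root counts as a rooted tree. We label a corolla with incoming edges $J$ by an element of $s\overline{\calU}_\sfo(J)$, and a cul-de-sac by an element of $\overline{\calU}_\sfw(J)$. Labelled graphs are multilinear in the labels and are taken up to isomorphism; reordering the corollas produces the Koszul sign.

The \emph{wheeled bar construction} $\Bw(\calU)$ is the species, indexed by the set of leaves, spanned by connected labelled graphs. Rooted trees span the part $\Bw(\calU)_\sfo$, and the other graphs span the part $\Bw(\calU)_\sfw$. The differential is the sum of the contractions of all edges $e$ going from a vertex to a vertex. On labels, it is given by
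\begin{equation}\label{eq:bar}
sa\otimes sb\mapsto s(a\circ_e b),\qquad m\otimes sb\mapsto-m\circ_e b,\qquad sb\mapsto\tr_e(b),
\end{equation}
according as $e$ goes from the corolla $sb$ to another corolla $sa$, to a cul-de-sac $m$, or to $sb$ itself. In the last case $e$ plays the role of $\star$, and the corolla becomes a cul-de-sac. As in \eqref{eq:CE}, the factors involved are first moved to the front. (The relative sign of the first two rules is dictated by $\delta^2=0$. The other choices of signs are absorbed by negating the labels of all corollas or of all cul-de-sacs.) For $\calU=\calO$, only the first rule is present.

The \emph{coPROP completion} of a wheeled cooperad $\calW=\calW_\sfo\oplus\calW_\sfw$, such as $\Bw(\calU)$ or its homology, has the components
\[
\calP^c(\calW)(p,q)=(\calW_\sfo^{\otimes q}\otimes S(\calW_\sfw))(\{1,\ldots,p\}).
\]
Thus $\calP^c(\Bw(\calU))(p,q)$ is the complex of all labelled graphs, connected or not, with $p$ numbered leaves and $q$ numbered roots. In characteristic zero, homology commutes with tensor products and with coinvariants of finite groups, so
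\begin{equation}\label{eq:Kunneth}
H_\bullet(\calP^c(\Bw(\calU)))\cong\calP^c(H_\bullet(\Bw(\calU))).
\end{equation}

\section{Stable homology and wheeled bar constructions}\label{sec:stable}

\subsection{The change of variables}
For a species $\calF$ and a finite set $I$, we define
\[
\Psi\colon\big((V^*)^{\otimes I}\otimes\calF(V)\big)_{\gl(V)}\to\calF(I)
\]
by the following formula, in which $\eta_I=\bigotimes_{i\in I}\eta_i$ and square brackets denote classes in the coinvariants:
\begin{equation}\label{eq:Psi}
\Psi[\eta_I\otimes f(v_J)]=\sum_{\text{bijections }\sigma\colon J\to I}\ \prod_{j\in J}\eta_{\sigma(j)}(v_j)\cdot\sigma_*f.
\end{equation}
This is well defined because the pairing of $V^*$ with $V$ is invariant, and it is natural in $\calF$ and $I$.

\begin{lemma}\label{lm:key}
If $\dim(V)\ge|I|$, the map $\Psi$ is bijective. For any choice of distinct variables $x_i$, $i\in I$, its inverse is $\Phi(f)=[\xi_I\otimes f(x_I)]$.
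\end{lemma}

\begin{proof}
Only $\sigma=\id$ contributes to $\Psi\Phi(f)$, so $\Psi\Phi=\id$. It remains to show that $\Phi$ is surjective. We use two facts about $\eta\in(V^*)^{\otimes I}$ and $u\in\calF(V)$.

First, if $\eta$ and $u$ are homogeneous of different multidegrees, then $[\eta\otimes u]=0$, since some $E_{kk}$ multiplies $\eta\otimes u$ by a nonzero integer.

Second, for every $g\in\End(V)$ we have
\begin{equation}\label{eq:move}
[\eta g\otimes u]=[\eta\otimes gu],
\end{equation}
where $g$ is applied to all covectors on the left and to all vectors on the right. Indeed, the matrices $g$ for which this holds for all $\eta$ and $u$ are closed under products, so by Gaussian elimination it suffices to consider diagonal matrices and the matrices $1+\lambda E_{ij}$ with $i\ne j$. For a diagonal matrix, \eqref{eq:move} follows from the first fact. The matrix $1+\lambda E_{ij}$ acts on tensors as the finite sum $\exp(\lambda E_{ij})$, hence trivially on coinvariants, and it sends $\eta g\otimes u$ to $\eta\otimes gu$.

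Now, given covectors $\eta_i$, $i\in I$, put $g(v)=\sum_{i\in I}\eta_i(v)x_i$. Then $\eta_i=\xi_ig$, so
\[
[\eta_I\otimes u]=[\xi_I\otimes gu].
\]
By the first fact, we may replace $gu$ by its component of degree one in each $x_i$, $i\in I$, and of degree zero in the other variables. That component is of the form $f(x_I)$.
\end{proof}

\subsection{Stable homology of the Lie algebra \texorpdfstring{$\Der^+(\calO(V))$}{Der+(O(V))}}
We first compare the chain complexes.

\begin{theorem}\label{th:chain1}
Formula \eqref{eq:Psi} defines a map of complexes of $S_p\times S_q$-modules
\[
\Psi\colon C_\bullet(\Der^+(\calO(V)),\Hom(V^{\otimes p},V^{\otimes q}))_{\gl(V)}\to\calP^c(\Bw(\calO))(p,q),
\]
natural in $\calO$, which is bijective in all degrees $d\le\dim(V)-p$.
\end{theorem}

\begin{proof}
Fix sets $P$ and $Q$ with $p$ and $q$ elements, write $\underline{d}=\{1,\ldots,d\}$, and put
\[
I=\underline{d}\sqcup P,\qquad\calF_d=(s\Obar)^{\otimes d}\otimes\calX^{\otimes q}.
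\]
The group $S_d$ permutes simultaneously the elements of $\underline{d}\subset I$ and the factors $s\Obar$. Since $\Der^+(\calO(V))=V^*\otimes\Obar(V)$, we have
\[
C_d(\Der^+(\calO(V)),\Hom(V^{\otimes p},V^{\otimes q}))=\big((V^*)^{\otimes I}\otimes\calF_d(V)\big)_{S_d}.
\]
On the other hand, by the definition of the Cauchy product,
\[
\calF_d(I)=\bigoplus_t s\Obar(t^{-1}(1))\otimes\cdots\otimes s\Obar(t^{-1}(d)),
\]
where $t\colon\underline{d}\sqcup P\to\underline{d}\sqcup Q$ runs over the functions taking each value in $Q$ exactly once. Such a function is the same as a graph with corollas $\underline{d}$, leaves $P$ and roots $Q$: exactly one edge starts at each $i\in I$, and it ends at $t(i)$. We call this edge $i$ as well. Forgetting the numbering of the corollas gives
\[
\calP^c(\Bw(\calO))(p,q)_d=\calF_d(I)_{S_d}.
\]
Taking $S_d$-coinvariants in \eqref{eq:Psi} therefore defines a natural equivariant map $\Psi$, and by Lemma~\ref{lm:key} it is bijective in degree $d$ if $\dim(V)\ge d+p$.

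It remains to compare the differentials. Adjoining new variables to $V$ commutes with $\delta$ and with $\Psi$, so we may assume that $\dim(V)\ge d+p$ and work with the inverse map $\Phi$. It gives each edge its own variable: the graph $\Gamma$ with function $t$ and labels $sa_1,\ldots,sa_d$ goes to
\[
\Phi(\Gamma)=[sD_1\cdots sD_d\otimes c],\qquad D_i=f_i\partial_i,\quad f_i=a_i(x_{t^{-1}(i)}),
\]
where $c=\xi_P\otimes\bigotimes_{r\in Q}x_{t^{-1}(r)}$. By \eqref{eq:bracket}, \eqref{eq:CE}, and the relation $sD_i\,sD_j=-sD_j\,sD_i$, the differential of this chain is the sum of the operations
\[
sD_i\,sD_j\mapsto s\big(D_j(f_i)\,\partial_i\big)
\]
over all \emph{ordered} pairs $i\ne j$ in $\underline{d}$. If $t(j)\ne i$, then $x_j$ does not occur in $f_i$, and $D_j(f_i)=0$. If $t(j)=i$, it occurs exactly once, and $D_j(f_i)$ is $a_i\circ_ja_j$ evaluated on the variables of its inputs. This is the first rule of \eqref{eq:bar} for the edge $j$, with the same sign. The variable $x_j$ has disappeared and all other edges keep their variables. As $\Phi$ does not depend on the choice of variables, we obtain $\delta\Phi(\Gamma)=\Phi(\delta\Gamma)$.
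\end{proof}

\begin{theorem}\label{th:main1}
For $\dim(V)>d+p$, there is an isomorphism
\[
H_d(\Der^+(\calO(V)),\Hom(V^{\otimes p},V^{\otimes q}))^{\gl(V)}\cong\calP^c(H_\bullet(\Bw(\calO)))(p,q)_d
\]
of $S_p\times S_q$-modules, natural in the augmented operad $\calO$.
\end{theorem}

\begin{proof}
Coinvariants of finite groups are direct summands, so Lemma~\ref{lm:coinv} applies to the Chevalley--Eilenberg complex, and identifies the left-hand side with $H_d$ of the source of $\Psi$. By \eqref{eq:Kunneth}, the right-hand side is $H_d$ of its target. By Theorem~\ref{th:chain1}, $\Psi$ is bijective in degrees at most $d+1$.
\end{proof}

\subsection{Stable homology for derivations of zero divergence}
Put $\g=\Der^+(\calO(V))$ and $\h=\SDer^+(\calO(V))$. The action of $\g$ on $\calM(V)$ extends by the Leibniz rule to the symmetric algebra $R=S(\calM(V))$. We twist it by setting
\begin{equation}\label{eq:twist}
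D\cdot y=D(y)-\Div(D)\,y.
\end{equation}
By Proposition~\ref{prop:cocycle}, this is again a $\g$-module structure on $R$.

\begin{theorem}\label{th:chain2}
Formula \eqref{eq:Psi} defines a map of complexes of $S_p\times S_q$-modules
\[
\Psi\colon C_\bullet(\g,R\otimes\Hom(V^{\otimes p},V^{\otimes q}))_{\gl(V)}\to\calP^c(\Bw(\Ow))(p,q),
\]
natural in $\calO$, which is bijective in all degrees $d\le\dim(V)-p$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{th:chain1}, replace $\calF_d$ by $\calF_d\otimes S(\calM)$, keeping the same set $I$. This tensors the chains with $R$, and adds to the graphs an unordered collection of cul-de-sacs labelled by $\calM$. The chain $\Phi(\Gamma)$ acquires a factor $y\in R$, the product of these labels evaluated on the variables of their incoming edges. Its differential acquires the terms
\[
sD_j\otimes y\mapsto-D_j(y)+\tr(\partial f_j/\partial x_j)\,y,\qquad j\in\underline{d}.
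\]
The first summand is zero unless the edge $j$ ends at a cul-de-sac, and then it replaces the label $m$ of that vertex by $-m\circ_ja_j$. The second is zero unless the edge $j$ is a loop, and then it replaces the corolla $j$ by a cul-de-sac labelled $\tr_j(a_j)$. These are the other two rules of \eqref{eq:bar}.
\end{proof}

We shall use two textbook facts about a Lie algebra $\g$ and a subalgebra $\h$, see \cite[Ch.~XIII, \S\S3--4]{CE}. By the Poincar\'e--Birkhoff--Witt theorem, the module $U(\g)\otimes_{U(\h)}\kk$, filtered by the number of factors from $\g$, has associated graded space $S(\g/\h)$. By Shapiro's lemma, the natural map $H_\bullet(\h,\kk)\to H_\bullet(\g,U(\g)\otimes_{U(\h)}\kk)$ is an isomorphism.

\begin{theorem}\label{th:main2}
For $\dim(V)>d+p$, there is an isomorphism
\[
H_d(\SDer^+(\calO(V)),\Hom(V^{\otimes p},V^{\otimes q}))^{\gl(V)}\cong\calP^c(H_\bullet(\Bw(\Ow)))(p,q)_d
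\]
of $S_p\times S_q$-modules, natural in the augmented operad $\calO$.
\end{theorem}

\begin{proof}
We call the eigenvalues of $\id_V\in\gl(V)$ \emph{weights}; those of $\g$ and of $\calM(V)$ are non-negative. The injective map $\Div\colon\g/\h\to\calM(V)$ is bijective in all weights $w<n=\dim(V)$. Indeed, a monomial $\tr(a(x_{j_1},\ldots,x_{j_w},\star))$ omits some variable $x_i$, and so is the divergence of $a(x_{j_1},\ldots,x_{j_w},x_i)\partial_i$. (This observation is taken from \cite{Po1,Dot}.)

Since $\h$ annihilates $1\in R$, there is a map of $\g$-modules
\[
\theta\colon U(\g)\otimes_{U(\h)}\kk\to R,\qquad z\otimes1\mapsto z\cdot1.
\]
By \eqref{eq:twist}, it sends $D_1\cdots D_k\otimes1$ to $(-1)^k\Div(D_1)\cdots\Div(D_k)$ plus products of fewer elements of $\calM(V)$. Its associated graded map is thus $S(-\Div)\colon S(\g/\h)\to S(\calM(V))$, and so $\theta$ is bijective in weights less than $n$. The same then holds for $C_\bullet(\g,\theta)$. By Shapiro's lemma, the inclusion $C_\bullet(\h,\kk)\subset C_\bullet(\g,R)$, which is $\gl(V)$-equivariant and natural in $\calO$, induces an isomorphism on homology in those weights.

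After tensoring with $\Hom(V^{\otimes p},V^{\otimes q})$, only the weight $p-q<n$ contributes to invariants. Therefore
\[
H_d(\h,\Hom(V^{\otimes p},V^{\otimes q}))^{\gl(V)}\cong H_d(\g,R\otimes\Hom(V^{\otimes p},V^{\otimes q}))^{\gl(V)},
\]
and Lemma~\ref{lm:coinv}, Theorem~\ref{th:chain2} and \eqref{eq:Kunneth} complete the proof.
\end{proof}

\section{Discussion of results}\label{sec:discussion}

\subsection{The stable range}
The map $\Psi$ is defined in every dimension, so we can also examine it one step outside the range where it is bijective. This is in the spirit of the stability results for matrices in \cite{LQ} and \cite[Sec.~10.3]{Lo}.

\begin{proposition}\label{prop:range}
Theorem~\ref{th:main1} also holds for $\dim(V)=d+p$.
\end{proposition}

\begin{proof}
The map $\Psi$ is bijective in degrees at most $d$. It is therefore enough to show that every graph with $d+1$ corollas is a cycle modulo the image of $\Psi$. Represent the graph by $f\in\calF_{d+1}(I)$, with function $t$; here $|I|=\dim(V)+1$. Given a transposition $\tau$ of $I$, assign one variable to the two edges that it exchanges, and distinct further variables to the other edges. Formula \eqref{eq:Psi} sends the resulting tensor $\xi_I\otimes f(x_I)$ to $f+\tau_*f$. As this holds for all $f$ and $\tau$, we have $f\equiv\sgn(\sigma)\sigma_*f$ modulo the image of $\Psi$ for every permutation $\sigma$ of $I$.

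Since $\calO$ is reduced, each corolla $i$ has an incoming edge $e_i$. These edges are distinct, so we can choose $\sigma$ with $\sigma(e_i)=i$ for all corollas $i$. The graph $\sigma_*f$ has the function $t\sigma^{-1}$, so the edge leaving each of its corollas is a loop. Hence it is a cycle.
\end{proof}

The next two examples show that the bounds in Proposition~\ref{prop:range} and Theorem~\ref{th:main2} cannot be lowered in general. In both, $\Obar$ is an associative algebra $A$ placed in arity one.

\begin{example}
Let $A$ have zero product and dimension at least $d$, and let $p=q$. All differentials in Theorem~\ref{th:chain1} vanish, and the function $t$ of a graph is a permutation of $d+p$ elements. Sending a graph to $\sgn(t)\,sa_1\cdots sa_d$ defines a nonzero map to $S^d(sA)$. Its composite with $\Psi$ contains as a factor the determinant $\det(\eta_i(v_j))$ of size $d+p$. So $\Psi$ is not surjective on $H_d$ if $\dim(V)<d+p$.
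\end{example}

\begin{example}
Let $A$ be the free non-unital algebra on two generators, and let $p=q=0$ and $\dim(V)=d=1$. Then $\SDer^+(\calO(V))\cong[A,A]$ is a nonzero Lie algebra, positively graded by word length, on which $\gl(V)$ acts trivially. So its first homology has nonzero invariants. However, the complex of connected graphs without leaves ends with $S^2(sA)\to sA\to A/[A,A]$, the maps being the commutator and the projection. It has no homology in degrees $0$ and $1$, so the stable value of $H_1$ is zero.
\end{example}

\subsection{Graded and non-reduced operads}
The proofs of Section~\ref{sec:stable} apply equally to homologically graded operads, with $d$ counting corollas and derivations. One inserts the Koszul signs in \eqref{eq:bracket}, \eqref{eq:CE} and \eqref{eq:bar}; the space $V$ stays in degree zero, so Lemmas~\ref{lm:coinv} and~\ref{lm:key} are unaffected.

The assumption $\calO(\varnothing)=0$ was not used in the proof of Theorem~\ref{th:main1}. In that of Theorem~\ref{th:main2}, it served only to exclude derivations of weight $-1$. Without it, $\theta$ is still bijective in weights less than $n$, because $\g/\h$ embeds in $\calM(V)$. A chain of weight $p-q$ and degree at most $d+1$ then has coefficients of weight at most $p-q+d+1$, so the conclusion of Theorem~\ref{th:main2} holds for $\dim(V)>d+p+1$.

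\end{document}
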